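\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\spt}{\sigma_{\mathrm{pt}}}
\newcommand{\sr}{\sigma_{\mathrm{r}}}
\newcommand{\scn}{\sigma_{\mathrm{c}}}
\newcommand{\inte}{\operatorname{int}}

\title[The spectral picture of the finite Hilbert transform]
{The spectral picture of the finite Hilbert transform in rearrangement invariant spaces}
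\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the spectrum, essential spectrum and fine spectra of the finite Hilbert transform on every rearrangement invariant space over $(-1,1)$ on which it is bounded. The Boyd indices may be distinct and the space may be non-separable. The spectrum depends only on the Boyd indices. In non-separable spaces the residual spectrum involves a further invariant, which can be any analytic subset of the interval between these indices. In particular, the residual spectrum need not be a Borel set.
\end{abstract}

\maketitle

\section{Introduction}

The spectrum of a singular integral operator on an arc reflects how the underlying function space behaves under dilations at the end-points. We make this dependence exact for the finite Hilbert transform
$$
(Tf)(x)=\frac1{\pi i}\,\mathrm{p.v.}\!\int_{-1}^1\frac{f(y)}{y-x}\,dy,\qquad |x|<1,
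$$
acting in a rearrangement invariant (r.i.) space $X$ on $(-1,1)$. This operator is bounded on $X$ exactly when the Boyd indices of $X$ are non-trivial, that is, $0<\underline\alpha_X\le\overline\alpha_X<1$; see \cite[pp.~170--171]{KPS}. It is then denoted by $T_X$. Its point, residual and continuous spectra are denoted by $\spt(T_X)$, $\sr(T_X)$ and $\scn(T_X)$.

We first recall the $L^p$-theory. Put $\cA:=\C\setminus\big((-\infty,-1]\cup[1,\infty)\big)$. For $\lambda\in\cA$ define, with the principal branch of the logarithm,
$$
z(\lambda):=\frac1{2\pi i}\log\frac{1+\lambda}{1-\lambda},\qquad
\theta(\lambda):=|\Re z(\lambda)|\in[0,\tfrac12),
$$
$$
\xi_\lambda(x):=(1-x)^{z(\lambda)-1/2}(1+x)^{-z(\lambda)-1/2},\qquad |x|<1.
$$
For $1<p<\infty$, the set
$$
\cR_p:=\{\pm1\}\cup\big\{\lambda\in\cA:\theta(\lambda)\le|\tfrac12-\tfrac1p|\big\}
$$
is bounded by the two circular arcs joining $-1$ to $1$ through $\pm i\cot(\pi/p)$. The following facts are due to Widom, \cite[\S5]{W}, and J\"orgens, \cite[Theorem 13.9]{J}.

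\begin{theorem}[Widom, J\"orgens]\label{WJ}
For $1<p<\infty$ we have $\sigma(T_{L^p})=\cR_p$ and $\pm1\in\scn(T_{L^p})$. A non-zero function $f\in\bigcup_{p>1}L^p$ satisfies $Tf=\lambda f$ if and only if $\lambda\in\cA$ and $f$ is a multiple of $\xi_\lambda$.
\end{theorem}

The passage to r.i.\ spaces was made by Curbera, Okada and Ricker in \cite{COR}; see also their survey \cite{CORs}. They found the point spectrum for all $X$. For separable $X$ they found the residual spectrum and proved that
\begin{equation}\label{incl}
[-1,1]\subseteq\sigma(T_X)\subseteq\cR_{1/\underline\alpha_X}\cup\cR_{1/\overline\alpha_X}.
\end{equation}
Their main result, \cite[Theorem 7.2]{COR}, gives the spectrum and all of its parts when $X$ is separable and $\underline\alpha_X=\overline\alpha_X$. Certain interpolation spaces are covered by \cite[Theorems 7.7 and 7.9]{COR}. For other spaces the spectrum was left undetermined. In the non-separable case the fine spectra remained open even for $L^{p,\infty}$, \cite[Remark 7.11]{COR}.

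The other closely related work is that of Karlovich, \cite{K1,K2}, on singular integral operators with piecewise continuous coefficients in reflexive r.i.\ spaces. His necessary conditions for the Fredholm property involve the fundamental function, whereas his sufficient conditions involve the Boyd indices. They yield a criterion under an additional hypothesis which makes the two agree.

Our aim is to describe the spectrum and the fine spectra of $T_X$ with no hypothesis on $X$ other than the boundedness of $T$. Section \ref{S2} fixes the notation. Section \ref{S3} studies the backward shift on the lattice of dyadic step functions in $X$. In Section \ref{S4} the range of $\lambda I-T_X$ is expressed exactly in terms of two copies of this shift, one for each end-point (Proposition \ref{reduction}). All of the main results rest on this reduction.

In Section \ref{S5} we prove that always
$$
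\sigma(T_X)=\cR_{1/\underline\alpha_X}\cup\cR_{1/\overline\alpha_X}.
$$
We also find the essential spectrum, the index, and all $\lambda$ for which the range is closed (Theorem \ref{main1}). The fine spectra are identified in Section \ref{S6} (Theorem \ref{main2}). For non-separable $X$ the answer involves a set $\Sigma_X\subseteq[\underline\alpha_X,\overline\alpha_X]$, which records the existence of certain weighted Banach limits.

Section \ref{S7} is concerned with this set. We compute it for all Marcinkiewicz spaces with non-trivial Boyd indices, including $L^{p,\infty}$, and for the grand Lebesgue spaces. In these spaces the continuous spectrum is empty. Finally, the possible sets $\Sigma_X$ are exactly the analytic ones (Theorem \ref{main3}). So, a description by indices, as in the separable case, cannot hold in general.

\section{Preliminaries}\label{S2}

We use the terminology of \cite{BS}. As there and in \cite{COR}, the Fatou property is part of the definition of a r.i.\ space. Scalars are complex. The associate space of $X$ is $X'$, the decreasing rearrangement of $f$ is $f^*$, and $f^{**}(t):=t^{-1}\int_0^tf^*$. We write $r(U)$ for the spectral radius of an operator $U$, and $\N_0:=\{0,1,2,\dots\}$.

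Let $Y$ be the space of functions in $X$ supported in $(0,1)$. For $k\in\Z$ define $D_k\colon Y\to Y$ by $D_kf(t):=f(2^{-k}t)$ for $0<t<1$, with $f$ extended by zero. The Boyd indices, which we abbreviate to $a$ and $b$, are
$$
a=\underline\alpha_X=-\lim_{k\to\infty}\frac{\log_2\|D_{-k}\|}k,\qquad
b=\overline\alpha_X=\lim_{k\to\infty}\frac{\log_2\|D_{k}\|}k .
$$
Unless stated otherwise, $0<a\le b<1$. Then $X'$ has non-trivial Boyd indices as well. The following standard facts will be used.

\begin{itemize}
\item[(F1)] If $1<p<1/b$ and $1/a<q<\infty$, then $L^q\subseteq X\subseteq L^p$, and a linear operator bounded on both $L^p$ and $L^q$ is bounded on $X$ (Boyd's theorem); see \cite[2.b.3 and 2.b.11]{LT}.
\item[(F2)] Let $X_0$ be the closure of $L^\infty$ in $X$. It contains $L^q$ for $q>1/a$ and consists of the functions with absolutely continuous norm. Its dual is $X'$, and $X$ is separable if and only if $X=X_0$; see \cite[\S I.5 and \S II.5]{BS}.
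\item[(F3)] Averaging over the sets of a countable partition is a contraction on $X$; see \cite[\S II.4]{BS}.
\item[(F4)] For $f\in X$ and $h\in X'$ we have $\int hTf=-\int fTh$; see \cite[Proposition 3.1]{COR1}.
\item[(F5)] If $f\in L^p$ for some $p>1$ and $h\in L^\infty$, then $T(fTh+hTf)=Tf\,Th+fh$ (the Poincar\'e--Bertrand formula in our normalization); see \cite[\S4.3]{T}.
\end{itemize}

By Theorem \ref{WJ} and (F1), the point spectrum of $T_X$ is
$$
\cP(X):=\{\lambda\in\cA:\xi_\lambda\in X\}
=\{\lambda\in\cA:|x|^{-1/2-\theta(\lambda)}\in X\}.
$$
It is described in \cite[Proposition 3.3]{COR} through the index $p_X:=\inf\{p>1:L^{p,\infty}\subseteq X\}$. Namely, $\cP(X)=\cR_{p_X}\setminus\{\pm1\}$ if $p_X\le2$ is attained, $\cP(X)=\inte\cR_{p_X}$ if $p_X<2$ is not attained, and $\cP(X)=\emptyset$ otherwise. The index $p_{X'}$ is conjugate to $q_X:=\sup\{q>1:X\subseteq L^{q,1}\}$, and one is attained exactly when the other is, \cite[Lemma 6.1]{COR}. Since $|\xi_\lambda|^2\notin L^1$, the sets $\cP(X)$ and $\cP(X')$ are disjoint.

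For $A\subseteq(0,1)$ put
$$
\Gamma(A):=\{\lambda\in\cA:\tfrac12-\theta(\lambda)\in A\text{ or }\tfrac12+\theta(\lambda)\in A\}
=\bigcup_{s\in A}\partial\cR_{1/s}\setminus\{\pm1\}.
$$

\section{The dyadic sequence space and its shift}\label{S3}

For $n\in\N_0$ let $I_n^+:=(1-2^{-n},1-2^{-n-1})$ and $I_n^-:=-I_n^+$. Let $Z=Z_X$ be the space of sequences $c=(c_n)_{n\ge0}$ with
$$
\|c\|_Z:=\Big\|\sum_nc_n\chi_{I_n^+}\Big\|_X<\infty .
$$
It is a Banach lattice with the Fatou property. Its unit vectors are denoted by $\delta_n$. The two shifts are
$$
Sc:=(c_1,c_2,\dots),\qquad Fc:=(0,c_0,c_1,\dots).
$$
This lattice and the next lemma go back to Kalton, \cite{Ka}; see also \cite[\S4]{AC}. We include the short proof.

\begin{lemma}\label{dict}
\begin{itemize}
\item[(a)] For any r.i.\ space $X$, the shifts on $Z_X$ satisfy $r(S)=2^b$ and $r(F)=2^{-a}$.
\item[(b)] Let $E$ be a Banach lattice of sequences which has the Fatou property and contains every $\delta_n$. Suppose that $S$ and $F$ are bounded on $E$, with $r(S)<2$ and $r(F)<1$. Then $E=Z_X$, with equivalent norms, for some r.i.\ space $X$.
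\end{itemize}
\end{lemma}

\begin{proof}
(a) Identify $c\in Z$ with $\sum c_n\chi_{(2^{-n-1},2^{-n})}\in Y$. For $k\ge0$, the operators $S^k$ and $F^k$ are then the restrictions of $D_k$ and $D_{-k}$. If $f\in Y$, then $(D_{\pm k}f)^*\le D_{\pm k}f^*$. Moreover, the step function with $c_n=f^*(2^{-n-1})$ lies between $f^*$ and $D_1f^*$. As $\|D_1\|\le2$, we get $\|S^k\|\le\|D_k\|\le2\|S^k\|$ and $\|F^k\|\le\|D_{-k}\|\le2\|F^k\|$.

(b) The constant sequence $\sum_kF^k\delta_0$ belongs to $E$. Hence, $\|f\|_X:=\|(f^{**}(2^{-n}))_n\|_E$ defines a r.i.\ space. Let $f=\sum c_n\chi_{I_n^+}$. From $|c_n|\le f^{**}(2^{-n-1})$ we obtain $\|c\|_E\le\|S\|\,\|f\|_X$. In the other direction, $m:=\sum_jF^j|c|$ is an increasing majorant of $|c|$, and so $f^{**}(2^{-n})\le\sum_k2^{-k-1}(S^km)_n$. The assumptions on the spectral radii give $\|f\|_X\le C\|c\|_E$.
\end{proof}

For $0<s<1$ put
$$
\Delta_s:=2^{-s}S-I,\qquad e_s:=(2^{ns})_{n\ge0}.
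$$
In the space of all sequences, the kernel of $\Delta_s$ is $\C e_s$. Also, $e_s\in Z$ if and only if $|x|^{-s}\in X$. If $c$ is finitely supported, then
\begin{equation}\label{fin}
c=\Delta_s\Big(-\sum_{k\ge0}2^{-ks}S^kc\Big)\in\Delta_sZ,
\end{equation}
the sum being finite.

The last step of the next proof adapts the device of iterating a positive operator from Boyd's theory of the Hardy operators; cf.\ \cite[\S III.5]{BS}.

\begin{proposition}\label{shift}
The space $\Delta_sZ$ is closed in $Z$ if and only if $s\notin[a,b]$, and then $\Delta_sZ=Z$. Moreover, $e_s\in Z$ for $s<a$ and $e_s\notin Z$ for $s>b$.
\end{proposition}

\begin{proof}
If $s>b$, then $r(2^{-s}S)<1$. So, $\Delta_s$ is invertible and $e_s\notin Z$. If $s<a$, then $I-2^sF$ is invertible. Since $\Delta_s(2^sF)=I-2^sF$, the operator $\Delta_s$ is surjective. Also, $e_s=(I-2^sF)^{-1}\delta_0\in Z$.

Suppose now that $\Delta_sZ$ is closed. By \eqref{fin} and the open mapping theorem, each finitely supported $c$ equals $\Delta_sd$ for some $d\in Z$ with $\|d\|_Z\le C\|c\|_Z$. There are two cases.
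\begin{itemize}
\item If $e_s\notin Z$, put $U:=2^{-s}S$. Here $\Delta_s$ is injective on $Z$, so $d=-\sum_{k\ge0}U^kc$ by \eqref{fin}.
\item If $e_s\in Z$, put $U:=2^sF$. Both $d-d_0e_s$ and the coordinatewise sum $\sum_{k\ge1}U^kc$ are mapped to $c$ by $\Delta_s$ and vanish at $n=0$. Hence, they coincide.
\end{itemize}
In either case there is a constant $C_1$ such that
$$
\Big\|\sum_{k\ge0}U^kc\Big\|_Z\le C_1\|c\|_Z
$$
for all finitely supported $c\ge0$. As $U$ is positive, the Fatou property extends this to all $0\le c\in Z$. Applying the inequality twice gives $\|\sum_k(k+1)U^kc\|_Z\le C_1^2\|c\|_Z$. Thus $\|U^k\|\le C_1^2/(k+1)$, and so $r(U)<1$. By Lemma \ref{dict}(a), this means $s>b$ in the first case and $s<a$ in the second.
\end{proof}

To decide when $\Delta_sZ$ is dense, we introduce the set
$$
\Sigma_X:=\big\{s\in(0,1):\phi\circ S=2^s\phi\text{ for some positive }\phi\in Z^*\setminus\{0\}\big\}.
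$$
For $X=L^{p,\infty}$ and $s=1/p$, such functionals arise by applying a Banach limit to $(2^{-n/p}c_n)$. They are analogues of the shift invariant functionals which Pietsch used to describe traces, \cite{P}.

\begin{lemma}\label{dense}
The space $\Delta_sZ$ fails to be dense in $Z$ if and only if $s\in\Sigma_X$. We have $\Sigma_X\subseteq[a,b]$, and $\Sigma_X=\emptyset$ whenever $X$ is separable.
\end{lemma}

\begin{proof}
The range is not dense exactly when $\phi\circ S=2^s\phi$ for some non-zero $\phi\in Z^*$. We may assume that $\phi$ is real on real sequences. Its modulus is given by $|\phi|(c)=\sup\{\phi(d):-c\le d\le c\}$ for $c\ge0$. Since $S$ maps the order interval $[-c,c]$ onto $[-Sc,Sc]$, we get $|\phi|\circ S=2^s|\phi|$. This proves the first claim. The second follows from Proposition \ref{shift}. The third follows from \eqref{fin}, because for separable $X$ the finitely supported sequences are dense in $Z$.
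\end{proof}

\section{The range of $\lambda I-T_X$}\label{S4}

Throughout this section $\lambda\in\cA$ is fixed. Write $z:=z(\lambda)$, $\xi:=\xi_\lambda$ and
$$
s_+:=\tfrac12-\Re z,\qquad s_-:=\tfrac12+\Re z .
$$
Then $\{s_+,s_-\}=\{\frac12\pm\theta(\lambda)\}$. The function $1/\xi$ is bounded and, uniformly in $n$,
\begin{equation}\label{size}
|\xi(x)|\asymp2^{ns_\pm},\qquad 1-x^2\asymp2^{-n},\qquad x\in I_n^\pm .
\end{equation}
In particular, $\xi\in X$ if and only if both $e_{s_+}$ and $e_{s_-}$ belong to $Z$.

We first replace the singular integral by the Volterra operator
$$
Vg(x):=\xi(x)\int_0^x\frac{g(y)}{\xi(y)(1-y^2)}\,dy,\qquad g\in L^1.
$$

\begin{proposition}\label{volterra}
A function $g\in X$ belongs to $(\lambda I-T)X$ if and only if $Vg+\gamma\xi\in X$ for some $\gamma\in\C$.
\end{proposition}

\begin{proof}
For $g\in L^1$ define
$$
Hg(x):=\xi(x)\left(\int_x^1\frac{g(y)\,dy}{\xi(y)(1+y)}-\int_{-1}^x\frac{g(y)\,dy}{\xi(y)(1-y)}\right).
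$$
Differentiating the bracket shows that $Hg+2Vg\in\C\xi$. Let $H(x,y)$ be the kernel of $H$, and let $K$ be the integral operator with kernel
$$
K(x,y):=\frac{\xi(x)/\xi(y)-1}{y-x}-H(x,y).
$$
For fixed $x$ both kernels are bounded in $y$, and
\begin{equation}\label{split}
\pi i\,\xi\,T(g/\xi)=\pi i\,Tg+Hg+Kg .
\end{equation}

Put $\ell(x):=\log\frac{1+x}{1-x}$. We have $(1+x)\xi(x)=e^{(1/2-z)\ell(x)}$ and $(1-x)\xi(x)=e^{-(1/2+z)\ell(x)}$. Combine these with
$$
\frac1{y-x}-\frac1{1+y}=\frac{1+x}{(y-x)(1+y)},\qquad
\frac1{y-x}+\frac1{1-y}=\frac{1-x}{(y-x)(1-y)}
$$
to obtain
$$
K(x,y)=\frac{\exp\big(-(\frac12\mp z)|\ell(x)-\ell(y)|\big)-1}{y-x},
$$
where the upper sign applies for $y>x$ and the lower sign for $y<x$. As $\Re(\frac12\mp z)>0$, the numerator is bounded in modulus by $C\min\{1,|\ell(x)-\ell(y)|\}$. Now
$$
|\ell(x)-\ell(y)|=\Big|\log\frac{1+x}{1+y}\Big|+\Big|\log\frac{1-x}{1-y}\Big|,
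$$
and $\min\{1,|\log(t/u)|\}\le3|t-u|/(t+u)$ for $t,u>0$. Therefore,
$$
|K(x,y)|\le\frac{C}{(1+x)+(1+y)}+\frac{C}{(1-x)+(1-y)} .
$$
By Hilbert's inequality, $K$ is bounded on $L^p$ for all $1<p<\infty$. By (F1) it is bounded on $X$.

Choose $p>1$ with $1/p>\max\{b,s_+,s_-\}$. Then $X\subseteq L^p$ and $\xi\in L^p$. The same identities for $\xi$ give
$$
|H(x,y)|\le
\begin{cases}
(1+x)^{-s_-}(1+y)^{s_--1},&y>x,\\
(1-x)^{-s_+}(1-y)^{s_+-1},&y<x.
\end{cases}
$$
So, $H$ is bounded on $L^p$ by Hardy's inequality. In view of \eqref{split}, so is
$$
Rg:=\frac{\lambda g+\xi\,T(g/\xi)}{\lambda^2-1}.
$$
This is the right inverse of $\lambda I-T$ found in \cite[Theorem 13.9]{J}. Indeed, for bounded $g$, (F5) applied to $\xi$ and $g/\xi$ yields $(\lambda I-T)Rg=g$. By density this holds for all $g\in L^p$.

Let $g\in X$. By Theorem \ref{WJ}, the solutions $f\in L^p$ of $(\lambda I-T)f=g$ are the functions in $Rg+\C\xi$. Hence, $g\in(\lambda I-T)X$ if and only if $Rg\in X+\C\xi$. Since $g$, $Tg$ and $Kg$ lie in $X$, \eqref{split} shows that this is equivalent to $Hg\in X+\C\xi$, that is, to $Vg\in X+\C\xi$.
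\end{proof}

The next step is to discretize $V$. For $g\in X$ define $Jg:=(J^+g,J^-g)$ by
$$
(J^\pm g)_n:=\pm2^{ns_\pm}\int_{I_n^\pm}\frac{g(y)}{\xi(y)(1-y^2)}\,dy,\qquad n\in\N_0 .
$$
Consider the following subspaces of $Z\oplus Z$:
\begin{align*}
N&:=\Delta_{s_+}Z\oplus\Delta_{s_-}Z,\\
M&:=\big\{(\Delta_{s_+}d^+,\Delta_{s_-}d^-):d^\pm\in Z,\ d_0^+=d_0^-\big\}.
\end{align*}

\begin{proposition}\label{reduction}
The operator $J\colon X\to Z\oplus Z$ is bounded and surjective, and
$$
(\lambda I-T)X=J^{-1}(M).
$$
There exists $g_0\in L^\infty$ with $N=M+\C Jg_0$. If $e_{s_+}\in Z$ or $e_{s_-}\in Z$, then $M=N$. Otherwise, $M$ has codimension one in $N$.
\end{proposition}

\begin{proof}
Let $m_n^\pm$ be the mean of $|g|$ over $I_n^\pm$. By (F3), $\|m^\pm\|_Z\le\|g\|_X$. By \eqref{size}, $|J^\pm g|\le Cm^\pm$, so $J$ is bounded. Given $c^\pm\in Z$, define
$$
g(y):=\pm c_n^\pm\,2^{n+1-ns_\pm}\,\xi(y)(1-y^2),\qquad y\in I_n^\pm .
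$$
Then $|g|\asymp|c_n^\pm|$ on $I_n^\pm$, so $g\in X$, and $Jg=(c^+,c^-)$. Let $g_0$ be the bounded function obtained in this way from $(\delta_0,0)$.

Let $g\in X$, $\gamma\in\C$ and $f:=Vg+\gamma\xi$. Put $d_n^\pm:=2^{ns_\pm}(f/\xi)\big(\pm(1-2^{-n})\big)$. Then $d^+$ and $d^-$ are the unique sequences satisfying
$$
d_0^\pm=\gamma,\qquad \Delta_{s_\pm}d^\pm=J^\pm g .
$$
By \eqref{size},
$$
\big|f(x)-2^{-ns_\pm}\xi(x)\,d_n^\pm\big|\le Cm_n^\pm,\qquad x\in I_n^\pm ,
$$
and $|2^{-ns_\pm}\xi(x)|\asymp1$ there. Hence, $f\in X$ if and only if $d^+,d^-\in Z$. The formula for the range now follows from Proposition \ref{volterra}.

Since $\Delta_s\delta_0=-\delta_0$, we have $N=M+\C(\delta_0,0)$. If $e_{s_+}$ or $e_{s_-}$ lies in $Z$, then adding a multiple of it to the corresponding sequence achieves $d_0^+=d_0^-$ without changing the image. So, $M=N$. Otherwise both $\Delta_{s_\pm}$ are injective on $Z$, and $(\delta_0,0)\notin M$.
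\end{proof}

\section{The spectrum of $T_X$}\label{S5}

We can now show that the right-hand inclusion in \eqref{incl} is always an equality.

\begin{theorem}\label{main1}
Let $X$ be any r.i.\ space on $(-1,1)$ with Boyd indices $0<a\le b<1$. Then
$$
\sigma(T_X)=\cR_{1/a}\cup\cR_{1/b}.
$$
For $\lambda\in\C$ the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\lambda I-T_X$ has closed range.
\item[(ii)] $\lambda I-T_X$ is a Fredholm operator.
\item[(iii)] $\lambda\notin\bigcup_{a\le s\le b}\partial\cR_{1/s}$.
\end{itemize}
When they hold, exactly one of the following occurs.
\begin{itemize}
\item[(a)] $a>1/2$ and $\lambda\in\inte\cR_{1/a}$. The operator is surjective, of index $1$.
\item[(b)] $b<1/2$ and $\lambda\in\inte\cR_{1/b}$. The operator is injective, of index $-1$.
\item[(c)] $\lambda\notin\cR_{1/a}\cup\cR_{1/b}$. The operator is invertible.
\end{itemize}
\end{theorem}

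\begin{proof}
Let $\lambda\in\cA$ and $\theta:=\theta(\lambda)$. Condition (iii) says that $s_+,s_-\notin[a,b]$. We use Proposition \ref{reduction}.

If $J^{-1}(M)$ is closed, then so is $M$, because $J$ is an open surjection. Then $N=M+\C Jg_0$ is closed, and hence so are both spaces $\Delta_{s_\pm}Z$. Proposition \ref{shift} gives (iii).

Conversely, assume (iii). By Proposition \ref{shift}, $N=Z\oplus Z$, and $e_{s_\pm}\in Z$ exactly when $s_\pm<a$. There are three possibilities.
\begin{itemize}
\item $\frac12+\theta<a$. Then $M=N$ and $\xi_\lambda\in X$. This is case (a).
\item $\frac12-\theta>b$. Then $M$ has codimension one and $\xi_\lambda\notin X$. This is case (b).
\item $\frac12-\theta<a$ and $\frac12+\theta>b$. Then $M=N$ and $\xi_\lambda\notin X$. The two inequalities amount to $\theta>\max\{|\frac12-a|,|\frac12-b|\}$, so this is case (c).
\end{itemize}
In each case the kernel is finite dimensional and the range has finite codimension. So (ii) holds, and (ii) implies (i). This proves all the assertions about points of $\cA$.

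Let $\lambda$ be real with $|\lambda|>1$, and take $p,q$ as in (F1). By Theorem \ref{WJ}, $\lambda I-T$ is invertible on $L^p$ and on $L^q$. The inverse on $L^p$ restricts to the inverse on $L^q$. By (F1) it maps $X$ into $X$, and so $\lambda\notin\sigma(T_X)$.

Finally, $\pm1$ are limits of points of $(-1,1)\subseteq\sigma(T_X)$ and also of points of the resolvent set. Being boundary points of the spectrum, they are approximate eigenvalues. They are not eigenvalues, so the range of $\pm I-T_X$ is not closed.
\end{proof}

\begin{remark}
Taking $\lambda=0$ shows that $T_X$ has closed range if and only if $1/2\notin[a,b]$. The sufficiency of this condition was proved in \cite[Theorems 3.2 and 3.3]{COR1}.
\end{remark}

\section{The fine spectra of $T_X$}\label{S6}

As the eigenvalues are known, it remains to decide when the range of $\lambda I-T_X$ is dense. The points $\pm1$ require a separate argument.

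\begin{proposition}\label{denseA}
Let $\lambda\in\cA$. Then $(\lambda I-T)X$ fails to be dense in $X$ if and only if $\lambda\in\cP(X')\cup\Gamma(\Sigma_X)$.
\end{proposition}

\begin{proof}
Note that $\xi_{-\lambda}(x)=\xi_\lambda(-x)$. If $\lambda\in\cP(X')$, then $\xi_{-\lambda}\in X'$ annihilates the range, by (F4). If $\lambda\in\Gamma(\Sigma_X)$, then $N$ is not dense, by Lemma \ref{dense}. Since $J$ is surjective, $J^{-1}(M)$ is not dense either.

Suppose that $\lambda$ lies in neither set, and let $\Phi\in X^*$ annihilate the range. By (F2), $\Phi$ is given on $X_0$ by some $h\in X'$. For $f\in L^\infty$ we have $Tf\in X_0$, and so
$$
0=\int h\,(\lambda f-Tf)=\int f\,(\lambda h+Th).
$$
Thus $Th=-\lambda h$. As $\xi_{-\lambda}\notin X'$, Theorem \ref{WJ} gives $h=0$. In particular, $\Phi(g_0)=0$. Hence, $\Phi$ vanishes on $J^{-1}(M)+\C g_0=J^{-1}(N)$. This subspace is dense, because $N$ is dense and $J$ is open. So, $\Phi=0$.
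\end{proof}

\begin{proposition}\label{ends}
If $X$ is separable, then $\pm1\in\scn(T_X)$. If $X$ is not separable, then $\pm1\in\sr(T_X)$.
\end{proposition}

\begin{proof}
The points $\pm1$ lie in the spectrum and are not eigenvalues. Since $\overline{Tf}=-T\bar f$, complex conjugation interchanges $(I-T)X$ and $(I+T)X$. So it suffices to consider $I-T$. Take $p,q$ as in (F1).

If $X$ is separable, then $L^q$ is dense in $X$, and $(I-T)L^q$ is dense in $L^q$ by Theorem \ref{WJ}. Hence, $(I-T)X$ is dense; this is \cite[Corollary 5.6]{COR}.

For the converse, fix a real function $\eta\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Let $\mathcal H$ be the Hilbert transform on $\R$, normalized like $T$, so that $\mathcal H^2=I$ on $L^p(\R)$. Extend $f\in X$ by zero. Then
$$
\eta\,(I-T)f=(I-\mathcal H)(\eta f)+u,\qquad
u(x):=\frac1{\pi i}\int_{-1}^1\frac{\eta(y)-\eta(x)}{y-x}f(y)\,dy .
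$$
As $|u(x)|\le C\|f\|_{L^1}/(1+|x|)$, we have $u\in L^p(\R)\cap L^q(\R)$. Apply $I+\mathcal H$, which annihilates the first term, and restrict to $(-1,1)$. We obtain
$$
(I+T)\big(\eta\,(I-T)f\big)\in L^q\subseteq X_0,\qquad f\in X.
$$
If $(I-T)X$ is dense, it follows that $(I+T)(\eta g)\in X_0$ for all $g\in X$. By conjugation, also $(I-T)(\eta g)\in X_0$ for all $g\in X$. Adding, we see that $X_0$ contains every function of $X$ supported in $[-\frac12,\frac12]$. Each function of $X$ is a sum of two translates of such functions. So $X=X_0$, and $X$ is separable.
\end{proof}

Theorem \ref{main1}, Lemma \ref{dense} and these two propositions, together with $\cP(X)\cap\cP(X')=\emptyset$, prove the following result.

\begin{theorem}\label{main2}
Let $X$ be any r.i.\ space on $(-1,1)$ with Boyd indices $0<a\le b<1$, and put $\cR:=\cR_{1/a}\cup\cR_{1/b}$. Then $\spt(T_X)=\cP(X)$, and the following descriptions hold.
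\begin{itemize}
\item[(a)] If $X$ is separable, then
$$
\sr(T_X)=\cP(X'),\qquad \scn(T_X)=\cR\setminus\big(\cP(X)\cup\cP(X')\big).
$$
\item[(b)] If $X$ is not separable, then
\begin{align*}
\sr(T_X)&=\{\pm1\}\cup\cP(X')\cup\big(\Gamma(\Sigma_X)\setminus\cP(X)\big),\\
\scn(T_X)&=\Gamma([a,b])\setminus\big(\cP(X)\cup\cP(X')\cup\Gamma(\Sigma_X)\big).
\end{align*}
\end{itemize}
\end{theorem}

For separable $X$ the result can be tabulated as follows. In each row, $\scn(T_X)$ is the remainder of $\cR$.

\medskip
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
$\sigma(T_X)=\cR$ & $\spt(T_X)$ & $\sr(T_X)$\\ \hline
$p_X\le2$, attained & $\cR_{p_X}\setminus\{\pm1\}$ & $\emptyset$\\ \hline
$p_X<2$, not attained & $\inte\cR_{p_X}$ & $\emptyset$\\ \hline
$q_X\ge2$, attained & $\emptyset$ & $\cR_{q_X}\setminus\{\pm1\}$\\ \hline
$q_X>2$, not attained & $\emptyset$ & $\inte\cR_{q_X}$\\ \hline
all other cases & $\emptyset$ & $\emptyset$\\ \hline
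\end{tabular}
\end{center}
\medskip

The spectrum is not determined by $p_X$ and $q_X$, nor by the fundamental function. The first space whose Boyd indices differ from those of its fundamental function is due to Shimogaki, \cite{Sh}. Lemma \ref{dict} provides an example suited to our purpose.

\begin{example}
Fix $0<\varepsilon<1/2$ and let $\Omega:=\{2^j:j\ge0\}$. Let $G$ be the space of sequences with
$$
\|y\|_G:=\|y\|_{\ell^2}+\sum_{k\in\Z}2^{-\varepsilon|k|}\sum_{n\in(\Omega+k)\cap\N_0}|y_n|<\infty .
$$
Then $\|\delta_n\|_G\asymp1$, and $S^k$ and $F^k$ have norm at most $2^{\varepsilon k}$ on $G$. Two distinct translates of $\Omega$ share at most one point. So the characteristic function of $m$ points of $\Omega\pm k$ has norm $2^{-\varepsilon k}m+O(\sqrt m)$. Shifting it into $\Omega$ and letting $m\to\infty$ shows that both operator norms equal $2^{\varepsilon k}$.

By Lemma \ref{dict}, $\{c:(2^{-n/2}c_n)\in G\}=Z_X$ for a r.i.\ space $X$ with Boyd indices $\frac12\pm\varepsilon$. The finitely supported sequences are dense in $Z_X$, so $X$ is separable. Its fundamental function is equivalent to $t^{1/2}$. Hence $L^{2,1}\subseteq X\subseteq L^{2,\infty}$ and $p_X=q_X=2$. On the two outer spaces the spectrum of $T$ is $[-1,1]$. However, $\sigma(T_X)=\cR_{2/(1-2\varepsilon)}$.
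\end{example}

\section{The residual spectrum in non-separable spaces}\label{S7}

We begin with the classical non-separable spaces. By Theorem \ref{main2}, if $\Sigma_X=[a,b]$, then $\scn(T_X)=\emptyset$. For a quasi-concave function $\varphi$, the Marcinkiewicz space $M_\varphi$ has the norm $\sup_t\varphi(t)f^{**}(t)$.

\begin{proposition}\label{marc}
Let $X=M_\varphi$ have non-trivial Boyd indices. Then $\Sigma_X=[a,b]$. Consequently,
$$
\scn(T_X)=\emptyset,\qquad \sr(T_X)=(\cR_{1/a}\cup\cR_{1/b})\setminus\cP(X).
$$
\end{proposition}

\begin{proof}
Put $u_n:=1/\varphi(2^{-n})$. Since $\|\delta_n\|_Z\asymp1/u_n$, we have $u_{n+k}\le C\|S^k\|u_n$. As $r(S)<2$, it follows that $\sum_k2^{-k}u_{n+k}\le C'u_n$, which means that $u\in Z$. Hence, $\|c\|_Z\asymp\sup_n|c_n|/u_n$.

Suppose that $\Delta_sZ$ is dense. Approximating $2u$, we find a real $d\in Z$ with $\Delta_sd\ge u$. The sequences $w_n:=2^{-ns}d_n$ and $v_n:=2^{-ns}u_n$ satisfy
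$$
w_{n+1}-w_n\ge v_n,\qquad |w_n|\le Cv_n .
$$
Let $c\in Z$ with $|c|\le u$. We construct $d'\in Z$ with $\Delta_sd'=c$.

If $w_n\le0$ for all $n$, then $\sum_{k\ge n}v_k\le-w_n\le Cv_n$. Take $d_n':=-2^{ns}\sum_{k\ge n}2^{-ks}c_k$.

If $w_m>0$ for some $m$, then $\sum_{m\le k<n}v_k\le w_n\le Cv_n$ for $n\ge m$. Take $d_n':=2^{ns}\sum_{m\le k<n}2^{-ks}c_k$ for $n\ge m$, and determine the first $m$ coordinates from the equation.

Thus, $\Delta_s$ is surjective, and Proposition \ref{shift} gives $s\notin[a,b]$.
\end{proof}

This settles the cases left open in \cite[Remark 7.11]{COR}.

\begin{corollary}\label{weak}
Let $X=L^{p,\infty}$ with $1<p<\infty$. Then $\scn(T_X)=\emptyset$. For $p\le2$ we have $\spt(T_X)=\cR_p\setminus\{\pm1\}$ and $\sr(T_X)=\{\pm1\}$. For $p>2$ we have $\sr(T_X)=\sigma(T_X)=\cR_p$.
\end{corollary}

\begin{example}
Let $X$ be the grand Lebesgue space $L^{p)}$, $1<p<\infty$, with norm
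$$
\sup_{0<\varepsilon<p-1}\Big(\varepsilon\int_{-1}^1|f|^{p-\varepsilon}\Big)^{1/(p-\varepsilon)}.
$$
Both Boyd indices equal $1/p$, \cite{FG}, and $L^{p,\infty}\subseteq X$. For small $\varepsilon>0$ put $t_\varepsilon:=\varepsilon+1/(p-\varepsilon)$ and $\phi_\varepsilon(c):=\varepsilon\sum_n2^{-nt_\varepsilon}c_n$. By H\"older's inequality these positive functionals are uniformly bounded on $Z$. They satisfy $\phi_\varepsilon(Sc)=2^{t_\varepsilon}(\phi_\varepsilon(c)-\varepsilon c_0)$ and $\phi_\varepsilon(e_{1/p})\asymp1$. A weak$^*$ cluster point, as $\varepsilon\to0$, shows that $\Sigma_X=\{1/p\}$. Hence, the conclusions of Corollary \ref{weak} also hold for $L^{p)}$.
\end{example}

In general $\Sigma_X$ can be far more complicated. Recall that a subset of $\R$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$. Projections of Borel subsets of Polish spaces are analytic, and every non-degenerate interval contains analytic sets that are not Borel, \cite[\S14]{Ke}. The next result is in the spirit of Kaufman's realization of bounded analytic sets as point spectra, \cite{Kau}. Here, however, the operator is fixed and only the space varies.

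\begin{theorem}\label{main3}
Let $0<a\le b<1$ and $A\subseteq[a,b]$. There exists a r.i.\ space $X$ with Boyd indices $a,b$ and $\Sigma_X=A$ if and only if $A$ is analytic.
\end{theorem}

\begin{proof}
\emph{Necessity.} By the Fatou property, the norm of $Z$ is lower semicontinuous for coordinatewise convergence. So its closed unit ball $B$ is compact and metrizable in that topology. For $k,m\in\N$ the set
$$
Q_{k,m}:=\{(s,c)\in[a,b]\times B:\|c-\Delta_sd\|_Z\le1/k\text{ for some }d\in mB\}
$$
is the projection of a compact set, and hence is compact. By Lemma \ref{dense}, $\Sigma_X$ is the projection onto $[a,b]$ of the complement of $\bigcap_k\bigcup_mQ_{k,m}$. Thus, it is analytic.

\smallskip
\emph{Construction of the space.} Let $A=\pi(\N^\N)$ with $\pi$ continuous; the empty set is treated at the end. Let $\mathcal T$ be the tree of finite sequences of positive integers. For $\nu\in\mathcal T$, let $[\nu]\subseteq\N^\N$ be the set of infinite extensions of $\nu$, and choose $s_\nu\in\pi([\nu])$. If $\beta|k$ denotes the initial segment of length $k$ of $\beta\in\N^\N$, then $s_{\beta|k}\to\pi(\beta)$.

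Split $\N_0$ into consecutive blocks $B_1,B_2,\dots$, where $B_j$ has $4L_j$ elements and $L_j:=2^{j^2}$. Fix a bijection $\nu\mapsto j(\nu)$ of $\mathcal T$ onto $3\N$. Write $B_\nu:=B_{j(\nu)}$, and call these the \emph{tree blocks}. Define
$$
\kappa_n:=\begin{cases}
s_\nu,&n\in B_\nu,\\
a,&n\in B_j,\ j\equiv1\pmod 3,\\
b,&n\in B_j,\ j\equiv2\pmod 3,
\end{cases}
\qquad v_n:=2^{-(\kappa_0+\dots+\kappa_{n-1})}.
$$
For $n\in B_j$ let $h_n$ be the distance from $n$ to $\Z\setminus B_j$. For a sequence $y$ put
$$
m_\nu(y):=\max_{n\in B_\nu}h_n|y_n|,\qquad
\|y\|_G:=\|y\|_{\ell^1}+\sup_{\mathcal C}\sum_{\nu\in\mathcal C}m_\nu(y),
$$
where $\mathcal C$ runs over the antichains of $\mathcal T$. (A supremum over antichains is familiar from Rosenthal's stopping time space.) The sequences of finite norm form a Banach lattice $G$ with the Fatou property. Let $E:=\{c:(v_nc_n)\in G\}$, with the induced norm.

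If $|n-n'|=k$, then $h_n\le h_{n'}+k$ when $n$ and $n'$ lie in the same block, and $h_n\le k$ otherwise. It follows that
\begin{equation}\label{poly}
\|S^k\|_{G\to G}\le k+1,\qquad\|F^k\|_{G\to G}\le k+1 .
\end{equation}
Since $a\le\kappa_n\le b$, we get $\|S^k\|_{E\to E}\le(k+1)2^{kb}$ and $\|F^k\|_{E\to E}\le(k+1)2^{-ka}$. Unit vectors inside the blocks that are not tree blocks give the lower bounds $2^{kb}$ and $2^{-ka}$. By Lemma \ref{dict}, $E=Z_X$ for a r.i.\ space $X$ with Boyd indices $a$ and $b$.

Under the map $c\mapsto(v_nc_n)$, the shift $S$ on $E$ becomes the operator $(Wy)_n:=2^{\kappa_n}y_{n+1}$ on $G$. So $s\in\Sigma_X$ exactly when some non-zero positive $\phi\in G^*$ satisfies
\begin{equation}\label{eig}
\phi\circ W=2^s\phi .
\end{equation}

\smallskip
\emph{Proof that $A\subseteq\Sigma_X$.} Let $s=\pi(\beta)$, $\nu_k:=\beta|k$ and $j_k:=j(\nu_k)$. The $j_k$ are distinct, so $j_k\to\infty$. Choose an interval $C_k$ of $j_k$ integers such that $C_k\cup(C_k+1)$ lies in $B_{\nu_k}$ and $h_n\ge L_{j_k}$ on it. The positive functionals
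$$
\phi_k(y):=\frac{L_{j_k}}{j_k}\sum_{n\in C_k}y_n
$$
have norm at most $1$. By telescoping,
$$
|\phi_k(Wy)-2^{s_{\nu_k}}\phi_k(y)|\le4\|y\|_G/j_k .
$$
Hence, any weak$^*$ cluster point $\phi$ of $(\phi_k)$ is positive and satisfies \eqref{eig}. The sequence $y:=\sum_kL_{j_k}^{-1}\chi_{C_k}$ is summable and has $m_{\nu_k}(y)\le2$. An antichain contains at most one $\nu_k$, so $y\in G$. Since $\phi_k(y)=1$ for all $k$, we have $\phi\ne0$.

\smallskip
\emph{Proof that $\Sigma_X\subseteq A$.} Let $s\notin A$ and let $\phi\ge0$ satisfy \eqref{eig}. We show that $\phi=0$.

Each finitely supported sequence is annihilated by a power of $W$, and hence by $\phi$. Let $D$ consist of the last points of all blocks, together with all points outside the tree blocks. For $y$ supported in $D$ we have $\|y\|_G\le2\|y\|_{\ell^1}$. So $\phi$ vanishes on such $y$ as well.

If $\Omega$ is a union of blocks, then $W(\chi_\Omega y)-\chi_\Omega Wy$ is supported in $D$. Therefore, $\phi_\Omega(y):=\phi(\chi_\Omega y)$ also satisfies \eqref{eig}. Let $\varepsilon>0$ and $y\ge0$. For $\Omega=\{n:\kappa_n\le s-\varepsilon\}$ we obtain
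$$
\phi_\Omega(y)=2^{-s}\phi_\Omega(Wy)\le2^{-\varepsilon}\phi_\Omega(Sy).
$$
For $\Omega=\{n:\kappa_n\ge s+\varepsilon\}$ we obtain
$$
\phi_\Omega(Fy)=2^{-s}\phi_\Omega(WFy)\ge2^{\varepsilon}\phi_\Omega(y).
$$
Iterating and using \eqref{poly} gives $\phi_\Omega=0$ in both cases. Consequently, for all $y\in G$ and $k\in\N$,
$$
\phi(y)=\phi(\chi_{\Omega_k}y),\quad\text{where }\ 
\Omega_k:=\bigcup_{\nu\in\mathcal N_k}B_\nu,\quad
\mathcal N_k:=\{\nu:j(\nu)\ge k,\ |s_\nu-s|<1/k\}.
$$
It remains to prove that $\|\chi_{\Omega_k}y\|_G\to0$. This is clear for the $\ell^1$-part of the norm.

For the other part, let $M_\nu$ be the supremum of $\sum_{\nu'\in\mathcal C}m_{\nu'}(y)$ over all antichains $\mathcal C$ of nodes equal to or extending $\nu$. Then $m_\nu(y)\le M_\nu$ and $\sum_iM_{\nu i}\le M_\nu$, where $\nu i$, for $i\in\N$, are the immediate successors of $\nu$. Starting with $\mu([\emptyset]):=M_\emptyset<\infty$, define recursively
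$$
\mu([\nu i]):=M_{\nu i}\quad(i\ge2),\qquad
\mu([\nu1]):=\mu([\nu])-\sum_{i\ge2}M_{\nu i}.
$$
By induction, $\mu([\nu])\ge M_\nu$ for all $\nu$. Kolmogorov's theorem extends $\mu$ to a finite Borel measure on $\N^\N$. The sets $[\nu]$ coming from an antichain are disjoint, and so
$$
\sup_{\mathcal C}\sum_{\nu\in\mathcal C\cap\mathcal N_k}m_\nu(y)\le\mu(O_k),
\qquad O_k:=\bigcup_{\nu\in\mathcal N_k}[\nu].
$$
The sets $O_k$ decrease. A point $\beta$ of their intersection would have an initial segment $\nu_k\in\mathcal N_k$ for every $k$. The lengths of these segments would tend to infinity, which gives $\pi(\beta)=\lim s_{\nu_k}=s$. This is impossible, as $s\notin A$. Hence $\mu(O_k)\to0$, and $\phi=0$.

\smallskip
If $A=\emptyset$, take all $s_\nu:=a$ and $G:=\ell^1$. The Boyd indices are again $a$ and $b$. The finitely supported sequences are dense in $E$, so $\Sigma_X=\emptyset$ by \eqref{fin} and Lemma \ref{dense}.
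\end{proof}

\begin{corollary}
There exists a r.i.\ space $X$ with non-trivial Boyd indices for which neither $\sr(T_X)$ nor $\scn(T_X)$ is a Borel set.
\end{corollary}

\begin{proof}
Apply the above construction with $a=1/4$, $b=3/4$ and an analytic set $A\subseteq[1/4,1/2]$ which is not Borel. Since $\Sigma_X\neq\emptyset$, the space $X$ is not separable.

We claim that $\cP(X)=\cP(X')=\emptyset$. Note that $L_j/\sum_{i<j}L_i\to\infty$. Along the last points $n$ of the blocks $B_j$ with $j\equiv1\pmod3$, we thus have $v_n=2^{-n(1/4+o(1))}$. So $e_{1/2}\notin E$, that is, $|x|^{-1/2}\notin X$. Along the last points of the blocks with $j\equiv2\pmod3$, we have $\|\delta_n\|_E=v_n=2^{-n(3/4+o(1))}$. If $|x|^{-1/2}$ belonged to $X'$, H\"older's inequality would give $2^{-n/2}\le C\|\delta_n\|_E$, a contradiction. This proves the claim.

By Theorem \ref{main2}, $\sr(T_X)=\{\pm1\}\cup\Gamma(A)$ and $\scn(T_X)=\cR_4\setminus\sr(T_X)$. For $s\in[1/4,1/2]$ we have $\theta(i\cot\pi s)=\frac12-s$. Hence, the preimages of these two sets under the continuous map $s\mapsto i\cot\pi s$ are $A$ and $[1/4,1/2]\setminus A$. Neither is a Borel set.
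\end{proof}

\begin{thebibliography}{99}

\bibitem{AC} S.~V. Astashkin and G.~P. Curbera, \emph{Symmetric finite representability of $\ell^p$-spaces in rearrangement invariant spaces on $[0,1]$}, arXiv:2204.13904.

\bibitem{BS} C. Bennett and R. Sharpley, \emph{Interpolation of Operators}, Academic Press, Boston, 1988.

\bibitem{COR1} G.~P. Curbera, S. Okada and W.~J. Ricker, \emph{Inversion and extension of the finite Hilbert transform on $(-1,1)$}, Ann. Mat. Pura Appl. \textbf{198} (2019), 1835--1860.

\bibitem{COR} G.~P. Curbera, S. Okada and W.~J. Ricker, \emph{Fine spectra of the finite Hilbert transform in function spaces}, Adv. Math. \textbf{380} (2021), 107597. Statement numbers refer to arXiv:1912.09700.

\bibitem{CORs} G.~P. Curbera, S. Okada and W.~J. Ricker, \emph{The finite Hilbert transform on $(-1,1)$}, arXiv:2310.10228.

\bibitem{FG} M.~R. Formica and R. Giova, \emph{Boyd indices in generalized grand Lebesgue spaces and applications}, Mediterr. J. Math. \textbf{12} (2015), 987--995.

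\bibitem{J} K. J\"orgens, \emph{Linear Integral Operators}, Pitman, Boston, 1982.

\bibitem{Ka} N.~J. Kalton, \emph{Calder\'on couples of rearrangement invariant spaces}, Studia Math. \textbf{106} (1993), 233--277.

\bibitem{K1} A.~Yu. Karlovich, \emph{Singular integral operators with piecewise continuous coefficients in reflexive rearrangement-invariant spaces}, Integral Equations Operator Theory \textbf{32} (1998), 436--481.

\bibitem{K2} A.~Yu. Karlovich, \emph{Algebras of singular integral operators with $PC$ coefficients in rearrangement-invariant spaces with Muckenhoupt weights}, J. Operator Theory \textbf{47} (2002), 303--323.

\bibitem{Kau} R. Kaufman, \emph{Lipschitz spaces and Suslin sets}, J. Funct. Anal. \textbf{42} (1981), 271--273.

\bibitem{Ke} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{KPS} S.~G. Krein, Ju.~I. Petunin and E.~M. Semenov, \emph{Interpolation of Linear Operators}, Amer. Math. Soc., Providence, 1982.

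\bibitem{LT} J. Lindenstrauss and L. Tzafriri, \emph{Classical Banach Spaces II}, Springer, Berlin, 1979.

\bibitem{P} A. Pietsch, \emph{Traces and shift invariant functionals}, Math. Nachr. \textbf{145} (1990), 7--43.

\bibitem{Sh} T. Shimogaki, \emph{A note on norms of compression operators on function spaces}, Proc. Japan Acad. \textbf{46} (1970), 239--242.

\bibitem{T} F.~G. Tricomi, \emph{Integral Equations}, Interscience, New York, 1957.

\bibitem{W} H. Widom, \emph{Singular integral equations in $L_p$}, Trans. Amer. Math. Soc. \textbf{97} (1960), 131--160.

\end{thebibliography}

\end{document}
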